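\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{stmt}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fj{\mathfrak{j}}
\def\fk{\mathfrak{k}}
\def\fn{\mathfrak{n}}
\def\fu{\mathfrak{u}}
\def\fv{\mathfrak{v}}
\def\fz{\mathfrak{z}}
\def\cC{\mathcal{C}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}

\begin{document}

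\subjclass[2020]{22E40, 20H15, 57S30}
\title[Balanced collections and affine groups]{On balanced collections and semisimple parts of properly discontinuous affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a necessary condition on the semisimple part of an arbitrary properly discontinuous affine group, with no assumption on the radical of its Zariski closure. For non-swinging modules, and for the classical groups in their standard modules, this determines which semisimple parts occur. We also construct free properly discontinuous groups whose semisimple parts fail Smilga's criterion.
\end{abstract}

\maketitle

\section{Introduction}

A group $\Gamma$ of affine transformations of a real vector space $V$ is \textit{properly discontinuous} if every compact set meets only finitely many of its translates by elements of $\Gamma$. Milnor~\cite{Milnor} asked whether all such groups are virtually solvable. Margulis~\cite{Margulis} found a free group acting in this way on $\RR^3$, with linear part in $\SO(2,1)$. The example rests on a sign. A hyperbolic element of $\SO(2,1)$ fixes a line, and the Weyl group acts on this line by $-1$. Therefore the displacements of the generators and of their inverses can all be made positive, and then they accumulate along a word. For $\SO(3,2)$ acting on $\RR^5$ the sign is $+1$, the displacements can be made to cancel, and there is no example with Zariski dense linear part~\cite{AMS02}.

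This leads to the problem of describing the Zariski closures of properly discontinuous groups, which is posed for arbitrary real algebraic groups in~\cite{SmilgaMilnor}; see also the survey~\cite{DDGS}. Abels, Margulis and Soifer~\cite{AMS02,AMS11} treated linear parts dense in $\SO(p,q)$. Smilga~\cite{Smilga} gave a sufficient condition for a semisimple group to be the closure of the linear part, and proved it necessary for irreducible modules under two additional hypotheses~\cite{SmilgaMilnor}. In these papers the closure of the linear part is semisimple. When it has a radical, the results known to us concern cocompact actions or small dimensions~\cite{Tomanov,AMS20}. The difficulty is that a proper action on $V$ need not give a proper action on any composition factor of $V$.

In this article we allow an arbitrary radical and ask which semisimple groups can then occur. We phrase one averaging step using the notion of a balanced collection, introduced by Anisimov~\cite{Anisimov} in the study of tensor invariants.

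\begin{definition}
The \textit{semisimple part} of a group $\Gamma\subseteq\Aff(V)$ is a maximal connected semisimple subgroup $G$ of its Zariski closure.
\end{definition}

The group $G$ is unique up to conjugacy, and it is trivial iff $\Gamma$ is virtually solvable. It has a fixed point, so $V$ is a $G$-module. Below, $K$ is a maximal compact subgroup of $G$, $A=\exp\fa$ is a maximal connected split torus compatible with $K$, and $L=M\times A$, $M\subseteq K$, is the centraliser of $A$. We write $M^0$ for the identity component of $M$ and $w_0$ for the longest element of the restricted Weyl group. All weights are taken with respect to~$\fa$.

\begin{definition}
A weight $\mu$ is \textit{neutral} if $w_0\mu=\mu$. The sum of the neutral weight spaces of $V$ is denoted $V_0$. A nonzero vector $v\in V_0$ is \textit{odd} if it is fixed by $M^0$ and $nv=-v$ for some representative $n\in K$ of~$w_0$.
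\end{definition}

\begin{thm}\label{main}
Let $\Gamma\subseteq\Aff(V)$ be a properly discontinuous group which is not virtually solvable, and let $G$ be its semisimple part. Then the $G$-module $V$ contains an odd vector.
\end{thm}

In particular Milnor's question, and with it the Auslander conjecture, has a positive answer in every dimension for groups whose semisimple part has no odd vectors.

Following Smilga, call $V$ \textit{non-swinging} if it has no nonzero neutral weights. All modules are non-swinging if $w_0=-1$, that is, if the restricted root system has no components of type $A_r$ $(r\geq2)$, $D_{2r+1}$ or $E_6$. For non-swinging modules we obtain a complete answer.

\begin{thm}\label{criterion}
Let $V$ be a faithful non-swinging module over a nontrivial connected semisimple group $G$. Then $G$ is the semisimple part of a properly discontinuous subgroup of $\Aff(V)$ iff $w_0$ acts nontrivially on~$V^L$.
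\end{thm}

The condition on $V^L$ is that of~\cite{Smilga}. One might expect it to be necessary for all modules. This is false, so the nonzero neutral weights cannot be left out of Theorem~\ref{main}.

\begin{thm}\label{example}
Let $m\geq3$ be odd, and let $G$ be $\SL_m(\RR)$ or $\SO^0(m,m)$, acting on
\[
V=\RR^m\oplus(\RR^m)^*\oplus\RR .
\]
Then $w_0$ acts trivially on $V^L$, but $G$ is the semisimple part of a free properly discontinuous subgroup of $\Aff(V)$.
\end{thm}

These examples complete the picture for the standard modules of the classical groups.

\begin{thm}\label{classical}
Let $G$ be a noncompact semisimple group from the table, and let $E$ be its standard module. Then $G$ is the semisimple part of a properly discontinuous affine group, acting on some direct sum of copies of $E$, $E^*$ and $\RR$, exactly under the condition shown.
\begin{center}
\begin{tabular}{|c|c|}
\hline
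$G$ & condition\\
\hline
$\SL_r(\RR)$ & $r$ odd\\
$\SO^0(p,q)$, $p\geq q$ & $q$ odd and $p-q\leq1$\\
$\SO_r(\CC)$ & $r\equiv3\pmod4$\\
$\SL_r(\CC)$, $\SL_r(\HH)$, $\Sp_{2r}(\RR)$, $\Sp_{2r}(\CC)$ & never\\
$\SU(p,q)$, $\Sp(p,q)$, $\SO^*(2r)$ & never\\
\hline
\end{tabular}
\end{center}
\end{thm}

Theorem~\ref{main} and~\cite{Smilga} decide every module except those which have odd vectors, but none of weight zero. For these we prove only Theorem~\ref{example}. We also do not describe which radicals can accompany a given semisimple part.

Now we explain where the odd vectors come from.

\begin{definition}
A nonempty finite collection $T_1,\dots,T_k$ of linear operators is \textit{balanced} if $T_1+\dots+T_k=0$.
\end{definition}

\begin{stmt}\label{balanced}
A $G$-module $V$ has no odd vectors iff, for every representative $n\in K$ of $w_0$, there is a balanced collection of operators on $V_0$ of the form $(-n)^im$, with $i\geq0$ and $m\in M^0$.
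\end{stmt}

In~\cite{Anisimov} a balanced collection in the Weyl group cancels any highest weight, and the PRV theorem realises this cancellation in a tensor power. We cancel translations instead, and realise the cancellation by a word in $\Gamma$. Elements of $M^0$ come from conjugating a word, and $-n$ comes from inverting it. Each cancellation leaves an unknown error in the next layer of the unipotent radical. A balanced collection cancels every vector, so it can be applied again, until the layers are exhausted.

Several ideas are borrowed. Symmetrisation in a nilpotent group, with time reversal among the symmetries, is Sussmann's method in control theory~\cite{Sussmann}. The passage to the graded group is due to Pansu~\cite{Pansu}. The estimates for products of contracting elements and the use of Lemma~\ref{analytic} are modelled on Benoist~\cite{Benoist}. Disproving properness by words of bounded displacement goes back to~\cite{Margulis,AMS02}.

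\section{Construction of the cone of drifts}

\subsection{Auxiliary statements}

\begin{proof}[Proof of Proposition~\ref{balanced}]
If $v$ is odd with respect to $n$, then all the operators $(-n)^im$ fix $v$, so no sum of them is zero.

For the converse we use a theorem of Seymour and Zaslavsky~\cite{SZ}: the mean value of a continuous vector function on a compact connected Lie group equals its average over some finite collection of points. Thus there are $m_1,\dots,m_k\in M^0$ such that $\sum m_j$ maps $V_0$ into $V_0^{M^0}$. Since $n^2\in M$, we have $n^{2r}\in M^0$ for some $r\geq1$. The image of $\sum_{i=0}^{2r-1}\sum_j(-n)^im_j$ is fixed by $M^0$ and by $-n$. It is zero if there are no odd vectors.
\end{proof}

We turn to Theorem~\ref{main}. Replace $\Gamma$ by its intersection with the identity component of its Zariski closure, and then by its commutator subgroup. The semisimple part does not change, and $\Gamma$ becomes a Zariski dense subgroup of
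\[
H=G\ltimes U,\qquad U\text{ unipotent}.
\]
If $G$ were compact, the discrete subgroup $\Gamma$ of the amenable group $H$ would contain no nonabelian free group, and so would be virtually solvable by the Tits alternative. Hence $G$ is noncompact.

Choose the origin $o\in V$ fixed by $G$, and let $J$ be its stabiliser in $U$. The group $J$ is connected and normalised by $G$, and the $G$-module $\fu/\fj$ embeds in $V$. We fix a $K$-invariant norm on the Lie algebra $\fh$ of $H$.

\begin{thm}[{\cite[Theorem 1.2]{Benoist}}]
For a Zariski dense subgroup of $G$, the smallest closed cone in the positive chamber of $\fa$ containing the Jordan projections of its elements is convex and has nonempty interior.
\end{thm}

Put $\fa_0=\{X\in\fa\mid w_0X=-X\}$. A weight is neutral iff it vanishes on $\fa_0$. The cone of the image of $\Gamma$ in $G$ is invariant under $-w_0$, so its interior meets $\fa_0$. Choose $X$ in this intersection so that no non-neutral weight of $\fh$ vanishes at $X$. The signs of the eigenvalues of $\ad X$ give a decomposition $\fh=\fn^-\oplus\fz\oplus\fn^+$. Put $N^\pm=\exp\fn^\pm$. The centraliser of $X$ is
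\[
Z=L\ltimes U_0,\qquad U_0=\exp\fu_0,
\]
where $\fu_0$ is the sum of the neutral weight spaces of $\fu$.

The big cell $\Omega=N^-ZN^+$ is Zariski open in $H$. Every $h\in\Omega$ factors uniquely as $h=u^-(h)z(h)u^+(h)$, and the factors are rational functions of $h$. Hence $z(\Gamma\cap\Omega)$ and $u^-(\Gamma\cap\Omega)$ are Zariski dense in $Z$ and $N^-$. For $h\in\Omega$ put
\begin{gather*}
s(h)=\max\left\{\|\Ad z(h)|_{\fn^-}\|,\ \|\Ad z(h)^{-1}|_{\fn^+}\|\right\},\\
e(h)=\max\left\{s(h),\ \|\log u^-(h)\|,\ \|\log u^+(h)\|\right\}.
\end{gather*}

\begin{definition}
A sequence $h_i\in H$ is \textit{contracting} if $h_i\in\Omega$ for large $i$ and $e(h_i)\to0$.
\end{definition}

\begin{lemma}\label{products}
{\rm(a)} Let $h_i$ and $h_i'$ be contracting sequences, and let $p_i\to p\in\Omega$. Then $h_ip_ih_i'$ is contracting, and $z(h_ip_ih_i')=z(h_i)\kappa_iz(h_i')$ with $\kappa_i\to z(p)$.

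{\rm(b)} Let $\eps$ be small, and let $P$ be a product of $k\geq1$ elements with $e\leq\eps$. Then $P\in\Omega$, $\|\log u^\pm(P)\|\leq2\eps$ and $s(P)\leq(2\eps)^k$. If $e(h)\leq\eps$, then $z(hP)=z(h)\kappa z(P)$ with $\kappa=1+O(\eps^2)$, uniformly in $k$.
\end{lemma}
\begin{proof}
Suppose that $u^+(h)\,p\,u^-(h')=v^-\kappa v^+$ with $v^\pm\in N^\pm$ and $\kappa\in Z$. Then the three factors of $hph'$ are
\begin{equation}\label{factors}
u^-(h)\cdot z(h)v^-z(h)^{-1},\qquad z(h)\kappa z(h'),\qquad z(h')^{-1}v^+z(h')\cdot u^+(h').
\end{equation}
This proves (a). For (b) use induction on $k$, taking $p=1$ and $h'=P$. Here $v^\pm=1+O(\eps)$. Also $\kappa=1+O(\eps^2)$, because $z(u^+u^-)=1$ when $u^+$ or $u^-$ is trivial. So $s(hP)\leq2\eps s(P)$, and $\|\log u^-(hP)\|\leq\eps+O(\eps^2)$. Finally $\log u^+(hP)-\log u^+(P)=O(\eps(2\eps)^k)$, and the sum of these increments over all $k$ is $O(\eps^2)$.
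\end{proof}

This lemma uses no special property of $X\in\fa$.

\begin{lemma}\label{g}
After conjugating $\Gamma$ in $H$, there is $g\in\Gamma\cap Z$ such that the sequence $g^i$ is contracting.
\end{lemma}
\begin{proof}
Take $g\in\Gamma$ whose Jordan projection $\lambda$ is so close in direction to $X$ that all non-neutral weights of $\fh$ have the same signs at $\lambda$ and at $X$. After conjugation the hyperbolic component of $g$ is $\exp\lambda$. Then $g$ lies in the centraliser of $\lambda$, which is contained in $Z$. The moduli of the eigenvalues of $\Ad g$ on $\fn^\pm$ are those of $\Ad\exp\lambda$.
\end{proof}

Fix a representative $n\in K$ of $w_0$, and put $\sigma(h)=nh^{-1}n^{-1}$. Since $\Ad(n)X=-X$, the map $\sigma$ preserves $\Omega$ and $e$, and $z(\sigma h)=\sigma(z(h))$. Fix $p,q\in\Gamma$ with $pn^{-1}\in\Omega$ and $nq\in\Omega$. Let $\alpha_i,\gamma_i,\beta_i$ be contracting sequences in $\Gamma$. By Lemma~\ref{products}(a), applied twice, the sequence $\gamma_i'=\alpha_ip\gamma_i^{-1}q\beta_i$ is contracting, and
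\begin{equation}\label{reverse}
z(\gamma_i')=z(\alpha_i)\,\kappa_i\,\sigma(z(\gamma_i))\,\kappa_i'\,z(\beta_i),
\qquad \kappa_i\to z(pn^{-1}),\quad\kappa_i'\to z(nq).
\end{equation}

We shall also need the following fact.

\begin{lemma}\label{analytic}
Let $T$ be an invertible operator on $\RR^d$ with spectral radius less than $1$, and let $f$ be an analytic germ at $0$. Suppose that for every $x$ in a Zariski dense set we have $f(T^kx)=0$ for all large $k$. Then $f=0$.
\end{lemma}
\begin{proof}
Grade $\RR^d$ by giving weight $r>0$ to the generalised eigenspaces with eigenvalues of modulus $e^{-r}$. Suppose that $f\neq0$. Let $f_0$ be the part of its Taylor series of the lowest weight $r$; it is a polynomial. Then $f(T^kx)=f_0(T^kx)+o(e^{-rk})$. Moreover $f_0(T^kx)=\sum_jp_j(k)\zeta_j^k$, with polynomials $p_j$ and $|\zeta_j|=e^{-r}$. Such a sum is $o(e^{-rk})$ only if it vanishes for all $k$. Taking $k=0$, we see that $f_0$ vanishes on a Zariski dense set, which is absurd.
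\end{proof}

\subsection{The group of limit rotations}

The group $A_0=\exp\fa_0$ is central in $Z$, and
\[
Z/A_0=B_0\ltimes U_0,\qquad B_0=L/A_0=M\times(\fa/\fa_0).
\]
Denote by $b\colon Z\to B_0$ and $a\colon Z\to B_0\to\fa/\fa_0$ the projections. Put $\fv=\fu_0/[\fu_0,\fu_0]$. The group $Z$ acts on $\fv$ affinely: $L$ acts linearly and $U_0$ acts by translations. Let $d(z)$ be the image of $0$ under $z$. Then
\begin{equation}\label{cocycle}
d(zz')=d(z)+b(z)d(z'),\qquad d(\sigma z)=-n\,b(z)^{-1}d(z),\qquad a(\sigma z)=-a(z).
\end{equation}
For $h\in\Omega$ we write $a(h),b(h),d(h)$ for the values at $z(h)$, and define $u(h)\in U_0$ by $z(h)A_0=b(h)u(h)$. We write $|b|$ for the distance from $b$ to $1$ in a bi-invariant metric on $B_0$.

Let $B\subseteq B_0$ be the set of all limits of $b(\gamma_i)$, where $\gamma_i$ is a contracting sequence in $\Gamma$.

\begin{lemma}\label{B}
The set $B$ is a closed subgroup containing $b(\gamma)$ for all $\gamma\in\Gamma\cap\Omega$. The closure of its projection to $M$ contains $M^0$.
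\end{lemma}
\begin{proof}
By Lemma~\ref{products}(a), $B$ is a closed semigroup. It is nonempty, since $a(g^ipg^{-2i}qg^i)$ is bounded by~\eqref{reverse} and~\eqref{cocycle}.

The same formulas give a vector $c$ such that the semigroup $S=a(B)$ satisfies $c-S\subseteq S$. Hence, for $x\in S$, the semigroup $S$ contains in turn
\[
c=(c-x)+x,\qquad -c=c-2c,\qquad -x=(c-x)-c.
\]
So for every $b\in B$ there is $b'\in B$ with $bb'\in M$. A closed subsemigroup of a compact group is a group. Therefore $b^{-1}=b'(bb')^{-1}\in B$.

Take a contracting sequence $\alpha_i\in\Gamma$ with $b(\alpha_i)\to1$. Then $b(\alpha_i\gamma\alpha_i)\to b(\gamma)$ for every $\gamma\in\Gamma\cap\Omega$, so $b(\gamma)\in B$. Let $M_1$ be the closure of the projection of $B$ to $M$. We have shown that $M_1A$ is Zariski dense in $L$. Compact linear groups are algebraic, so $\dim M_1=\dim M$.
\end{proof}

For small $\eps>0$ consider the nonempty set
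\[
\Gamma_\eps=\{\gamma\in\Gamma\cap\Omega\mid e(\gamma)\leq\eps,\ |b(\gamma)|\leq\eps\}.
\]
Call $P$ an \textit{$\eps$-word} if it is a nonempty product of elements of $\Gamma$ with $e\leq\eps$, and $|b(P)|\leq2\eps$. The next lemma allows us to lengthen a word while keeping $b$ under control.

\begin{lemma}\label{step}
For every $\gamma\in\Gamma_\eps$ there is a compact set $W_\gamma\subseteq U_0$ with the following properties.
\begin{itemize}
\item Every $\eps$-word $P$ extends to an $\eps$-word $P'=\beta\gamma P$ with $u(P')\in W_\gamma\,u(P)$.
\item All $w\in W_\gamma$ satisfy $\|d(w)-d(\gamma)\|\leq c\,\eps\|d(\gamma)\|+c_\eps$.
\end{itemize}
Here $c$ is independent of $\eps$ and $\gamma$, and $c_\eps$ is independent of $\gamma$. An estimate of the same form holds in any fixed quotient of the $L$-module~$\fv$.
\end{lemma}
\begin{proof}
Choose a finite set $F\subseteq\Gamma$ of elements with $e\leq\eps$ such that every point of the unit ball of $B$ is within $\eps$ of $b(F)$. By Lemma~\ref{products}(b) we have $|b(\gamma P)|\leq4\eps$, and by Lemma~\ref{B} we have $b(\gamma P)\in B$. Choose $\beta\in F$ with $|b(\beta)b(\gamma P)|\leq\eps$. Then $|b(\beta)|\leq5\eps$, and $P'=\beta\gamma P$ is an $\eps$-word.

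We have $z(P')=y\,z(P)$, where $y=z(\beta)\kappa'z(\gamma)\kappa$ and $\kappa,\kappa'=1+O(\eps^2)$. Thus $u(P')=w\,u(P)$ with $w=b(P')^{-1}y\,b(P)$, computed in $Z/A_0$. For fixed $\gamma$ these elements $w$ are bounded; let $W_\gamma$ be their closure. The estimate follows from $d(w)=b(P')^{-1}d(y)$ and~\eqref{cocycle}.
\end{proof}

\subsection{The cone of drifts}

\begin{definition}
The \textit{cone of drifts} $\cC\subseteq\fv$ is the set of all limits of $t_id(\gamma_i)$, where $t_i>0$, $t_i\to0$, and $\gamma_i$ is a contracting sequence in $\Gamma$ with $b(\gamma_i)\to1$.
\end{definition}

\begin{lemma}\label{symmetry}
The cone $\cC$ is invariant under $B$, and $-\tilde n\,\cC\subseteq\cC$ for some representative $\tilde n\in G$ of $w_0$.
\end{lemma}
\begin{proof}
Let $v=\lim t_id(\gamma_i)\in\cC$. Every element of $B$ is the limit of $b(\alpha_i)$ for a contracting sequence $\alpha_i\in\Gamma$ with $t_id(\alpha_i)\to0$. Indeed, it suffices to repeat each term of a given sequence sufficiently many times. All auxiliary sequences below are chosen in this way.

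If $b(\alpha_i)\to b$ and $b(\beta_i)\to b^{-1}$, then the sequence $\alpha_i\gamma_i\beta_i$ shows that $bv\in\cC$.

Now consider~\eqref{reverse} with $b(\alpha_i)\to1$. If $\beta_i=\alpha_i$, then $b(\gamma_i')$ converges to an element of $B$. As $B$ is a group, another choice of $\beta_i$ gives $b(\gamma_i')\to1$. By~\eqref{cocycle}, $t_id(\gamma_i')\to-lnv$, where $l$ is the $L$-component of $z(pn^{-1})$. So we may take $\tilde n=ln$.
\end{proof}

\begin{lemma}\label{span}
The cone $\cC$ spans $\fv$.
\end{lemma}
\begin{proof}
The span of $\cC$ is invariant under $B$, hence under $L$ by Zariski density. Suppose that the quotient $Y$ of $\fv$ by this span is nonzero. Denote by $d_Y$ the image of $d$ in $Y$.

\textit{Case 1: $d_Y(\Gamma_\eps)$ is unbounded for every $\eps$}. Fix a small $\eps$, and then $\gamma\in\Gamma_\eps$ with $d_Y(\gamma)$ so large that $\|d_Y(w)-d_Y(\gamma)\|\leq\frac12\|d_Y(\gamma)\|$ on $W_\gamma$. Applying Lemma~\ref{step} $k$ times, we obtain $\eps$-words $P_k$ such that $d(P_k)/k$ is bounded and $d_Y(P_k)/k$ stays away from zero for large $k$.

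Pass to a subsequence along which $d(P_k)/k$, $b(P_k)$ and $u^\pm(P_k)$ converge. The limit $b$ of $b(P_k)$ lies in $B$, and the sequence $z(P_k)$ is contracting. Take contracting sequences $\alpha_k,\beta_k\in\Gamma$ with $b(\alpha_k)\to1$, $b(\beta_k)\to b^{-1}$ and $d(\alpha_k),d(\beta_k)=o(k)$. Lemma~\ref{products}(a), applied to $\alpha_kP_k\beta_k$, shows that $\lim d(P_k)/k\in\cC$. This vector has nonzero image in $Y$, a contradiction.

\textit{Case 2: $d_Y(\Gamma_\eps)$ is bounded for some $\eps$}. Let $\cQ\subseteq B_0\ltimes Y$ be the set of limits of the images of $z(\gamma_i)$, over all contracting sequences in $\Gamma$. It is a closed semigroup, and its part over the ball $|b|\leq\eps/2$ is compact. The semigroup $\cQ\cap Y$ is nonempty and bounded, so it consists of the identity. As in Lemma~\ref{B}, it follows that $\cQ$ contains the image of $z(\gamma)$ for every $\gamma\in\Gamma\cap\Omega$.

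Let $\gamma_i$ define an element of $\cQ$ lying over $b$, and let $\beta_i\in\Gamma$ be contracting with $b(\beta_i)\to b^{-1}$. Then $\gamma_i\beta_i\in\Gamma_\eps$ for large $i$, so $d_Y(\beta_i)$ is bounded. A subsequence of $\beta_i$ therefore defines an inverse of our element. Thus $\cQ$ is a group, and it projects homeomorphically onto a closed subgroup of $B_0$.

The commutators of $\cQ$ lie over $M$, hence in a compact group. So they have a common fixed point in $Y$. By Zariski density this point is fixed by $[Z,Z]$. The commutator of $l\in L$ and $u\in U_0$ translates $Y$ by $(l-1)d_Y(u)$. Therefore $L$ acts trivially on $Y$. Now $\cQ$ is the graph of a continuous homomorphism to $Y$, which factors through a closed subgroup of $\fa/\fa_0$ and extends linearly. We obtain a nonzero linear form $\varphi$ on $Y$ and a linear form $\psi$ on $\fa/\fa_0$ such that the function
\[
\Phi(h)=\varphi(d_Y(h))-\psi(a(h))
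\]
vanishes on $\Gamma\cap\Omega$. Note that $\Phi(hzu^+)=\Phi(h)+\Phi(z)$ for $h\in\Omega$, $z\in Z$, $u^+\in N^+$.

Fix $\gamma'\in\Gamma\cap\Omega$, and put $f(x)=\Phi(\gamma'\exp x)$ for small $x\in\fn^-$. Let $T=\Ad g|_{\fn^-}$. If $x=\log u^-(\gamma)$ with $\gamma\in\Gamma\cap\Omega$, then for large $k$
\[
f(T^kx)=\Phi(\gamma'g^k\gamma)-\Phi(g^k\gamma)=0.
\]
By Lemma~\ref{analytic}, $f=0$. So the derivative of $\Phi$ along any left-invariant vector field from $\fn^-$ vanishes on $\Gamma\cap\Omega$. This derivative is a rational function, because $\psi\circ a$ is a linear combination of logarithms of moduli of rational functions. Hence it vanishes on $\Omega$.

The fields from $\fn^+$ also annihilate $\Phi$, and the Lie algebra generated by $\fn^-$ and $\fn^+$ contains $\fa$. Differentiating along $\fa$ at the identity gives $\psi=0$. Then $\Phi$ itself is rational, so $\Phi=0$. This contradicts $\varphi\neq0$.
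\end{proof}

\section{Relation between balanced collections and proper actions}

\subsection{Auxiliary facts about nilpotent groups}

We identify simply connected nilpotent groups with their Lie algebras. Let $\fu_0=\fc_1\supseteq\fc_2\supseteq\cdots$ be the lower central series. Choose complements $\fv_k$ to $\fc_{k+1}$ in $\fc_k$, so that $\fv_1=\fv$. Let $\delta_t$ act on $\fv_k$ by $t^k$, and put $|x|=\max_k\|x_k\|^{1/k}$, where $x_k\in\fv_k$ are the components of $x$. As $t\to\infty$, the polynomial group laws
\[
x*_ty=\delta_{1/t}(\delta_tx\cdot\delta_ty)
\]
converge to the law $*$ of the group $U_\infty$ with graded Lie algebra $\bigoplus\fc_k/\fc_{k+1}$. This is immediate from the Campbell--Hausdorff formula.

Put $J_0=J\cap U_0$, and let $J_\infty\subseteq U_\infty$ be the associated graded subgroup. For every $j\in J_\infty$ there are elements $j(t)\in J_0$ with $\delta_{1/t}j(t)\to j$. Indeed, lift each component $j_k$ to $\tilde\jmath_k\in\fj_0\cap\fc_k$ and take $j(t)=\sum t^k\tilde\jmath_k$.

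\begin{lemma}\label{limit}
For $v\in\fv$ and $\theta>0$ there is $\eta>0$ with the following property. Let $W\subseteq U_0$ be compact, let $T>0$, and suppose that $\|d(w)/T-v\|\leq\eta$ on $W$. Then for all sufficiently large $t$ and all $w_1,\dots,w_k\in W$, where $k=\lfloor t/T\rfloor$, we have
\[
\|\delta_{1/t}(w_k\cdots w_1)-v\|<\theta.
\]
\end{lemma}
\begin{proof}
The point $\delta_{1/t}(w_k\cdots w_1)$ is reached from $0$ by following, each for time $T/t$, the right-invariant vector fields of the law $*_t$ whose values at $0$ are
\[
(t/T)\,\delta_{1/t}w_i=d(w_i)/T+O(1/t).
\]
The total time tends to $1$. The point $v$ is reached by following for time $1$ the right-invariant field $v$ of the law $*$. On a bounded neighbourhood of this trajectory the fields differ by $O(\eta)+o(1)$. It remains to apply Gronwall's inequality.
\end{proof}

\subsection{Cancellation by balanced collections}

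Let $\cS\subseteq U_\infty$ be the semigroup generated by $\cC\subseteq\fv_1$.

\begin{lemma}\label{cancel}
Suppose that $V$ has no odd vectors. Then for every $x\in U_\infty$ there is $h\in\cS$ with $h*x\in J_\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{span} the cone $\cC$ generates the Lie algebra of $U_\infty$. A semigroup generated by the exponentials of such a cone has nonempty interior~\cite{JS}. The interior $\cS^\circ$ is again a semigroup. It is preserved by the dilations $\delta_t$. By Lemma~\ref{symmetry} it is also preserved by $B$ and by the anti-automorphism $h\mapsto\tilde n h^{-1}\tilde n^{-1}$.

We claim that $\cS^\circ$ meets $J_\infty$. Consider the graded subalgebras $\fj_\infty+\bigoplus_{i\geq k}\fv_i$. Each of them contains the derived algebra of the preceding one. The successive quotients are subquotients of $\fu_0/\fj_0$, and hence of $V_0$. Refining them by weights, we get a chain of subgroups
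\[
U_\infty=R_0\supseteq R_1\supseteq\dots\supseteq R_l=J_\infty,
\]
invariant under $L$, $\tilde n$ and the dilations. Each $R_i/R_{i+1}$ is a vector space on which $A$ and the dilations act by positive scalars.

Suppose that $\cS^\circ\cap R_i$ is nonempty, and let $O$ be its image in $R_i/R_{i+1}$. The set $O$ is open and closed under addition and positive scalars, so it is an open convex cone. It is preserved by $B$ and by $-\tilde n$. Write $\tilde n\in An_1$ with $n_1\in K$. Since $A$ acts by positive scalars, $O$ is preserved by $-n_1$ and by the projection of $B$ to $M$. An open convex set is the interior of its closure, so Lemma~\ref{B} shows that $O$ is preserved by $M^0$.

Take the balanced collection $T_1,\dots,T_k$ given by Proposition~\ref{balanced} for $n_1$. For any $y\in O$ we get
\[
0=T_1y+\dots+T_ky\in O.
\]
Thus $\cS^\circ$ meets $R_{i+1}$, and the claim follows by induction.

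Let $h_0\in\cS^\circ\cap J_\infty$. For large $t$ we have $h_0*\delta_{1/t}(x^{-1})\in\cS$. Then $h=\delta_t(h_0)*x^{-1}$ has the required property.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{criterion}}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $V$ has no odd vectors. For $P\in\Omega$ put
\[
\rho(P)=\min\{|u|\mid u\in u(P)J_0\}.
\]
We first find $\eps$ and $t_0$ such that
\begin{equation}\label{halve}
\text{every $\eps$-word $P$ with $\rho(P)\geq t_0$ extends to an $\eps$-word $P'$ with $\rho(P')\leq\rho(P)/2$.}
\end{equation}

Let $|x|=1$. By Lemma~\ref{cancel} there are $v_1,\dots,v_l\in\cC$ with $j=v_l*\dots*v_1*x\in J_\infty$. By continuity there is $\theta_x>0$ such that, for all large $t$,
\begin{equation}\label{near}
\left|h_l*_t\dots*_th_1*_ty*_t\delta_{1/t}\bigl(j(t)^{-1}\bigr)\right|\leq1/2
\end{equation}
whenever $\|y-x\|<\theta_x$ and $\|h_i-v_i\|<\theta_x$. Cover the compact set $\{|x|=1\}$ by finitely many of the balls $\|y-x\|<\theta_x$. Only finitely many vectors $v_i$ are now involved. Choose $\eta$ suitable for all of them in Lemma~\ref{limit}, with $\theta$ the least of the radii.

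Next choose a small $\eps$ with $c\,\eps\|v\|<\eta/2$ for each of these vectors $v$. By the definition of $\cC$, there are $\gamma_v\in\Gamma_\eps$ and $T_v$ such that $T_v$ is arbitrarily large and $d(\gamma_v)/T_v$ is arbitrarily close to $v$. By Lemma~\ref{step} we can choose them so that
\[
\|d(w)/T_v-v\|\leq\eta\qquad\text{for all }w\in W_{\gamma_v}.
\]

Let $P$ be an $\eps$-word with $t=\rho(P)$ large. Take $u\in u(P)J_0$ with $|u|=t$. The point $y=\delta_{1/t}u$ lies in one of our balls; let $v_1,\dots,v_l$ be the corresponding vectors. For $i=1,\dots,l$ in turn, apply Lemma~\ref{step} with $\gamma_{v_i}$ exactly $\lfloor t/T_{v_i}\rfloor$ times. By Lemma~\ref{limit} and~\eqref{near} the resulting word $P'$ has $\rho(P')\leq t/2$. This proves~\eqref{halve}.

Starting from any $\eps$-word, lengthen it by Lemma~\ref{step}, apply~\eqref{halve} until $\rho<t_0$, and repeat. We obtain arbitrarily long $\eps$-words $P$ with $\rho(P)<t_0$. They represent infinitely many elements of $\Gamma$, since $s(P)$ is positive and tends to zero.

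For such a word $z(P)\in c_PJ_0A_0$, where $c_P$ stays in a compact subset of $Z$. The group $J_0A_0$ fixes $o$. Therefore $P$ takes the point $u^+(P)^{-1}o$ to $u^-(P)c_P\,o$. By Lemma~\ref{products}(b) both points stay in a compact subset of $V$. So $\Gamma$ is not properly discontinuous.
\end{proof}

\begin{remark}
The proof uses only that $G$ fixes a point and that $\fu/\fj$ has no odd vectors. Hence Theorem~\ref{main} also holds for subgroups of $\operatorname{Aut}(N)\ltimes N$ acting on a simply connected nilpotent Lie group $N$, with the Lie algebra of $N$ in place of $V$.
\end{remark}

For the converse direction we use the following result.

\begin{thm}[{\cite[Main Theorem]{Smilga}}]\label{smilga}
If $w_0$ acts nontrivially on $V^L$, then $G\ltimes V$ contains a nonabelian free properly discontinuous subgroup whose linear part is Zariski dense in~$G$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{criterion}]
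The group $M$ is generated by $M^0$ and $K\cap\exp(i\fa)$ \cite[Theorem~7.53]{Knapp}. The latter group acts trivially on the zero weight space. So the odd vectors of weight zero are exactly the nonzero vectors in the $(-1)$-eigenspace of the involution $w_0$ of $V^L$. A non-swinging module has no other odd vectors. Now apply Theorems~\ref{main} and~\ref{smilga}.
\end{proof}

\subsection{An example of a proper action with trivial action of $w_0$ on $V^L$}

Let $G$ be as in Theorem~\ref{example}, and let $m=2l+1$. Put $W=\RR^m\oplus(\RR^m)^*$, with the quadratic form given by the pairing. Then $\SL_m(\RR)\subseteq G$ and $V=W\oplus\RR$. The module $W$ has no zero weight, so $V^L=\RR$ and $w_0$ acts trivially on it.

In this subsection $X=\diag(I_l,0,-I_l)$, and $Z$, $N^\pm$, $z$, $e$ are defined for this element in the group $G$. The eigenspaces of $X$ give $W=W^+\oplus W^0\oplus W^-$. Here $W^0$ is spanned by the middle basis vector $v$ and its dual $v^*$. Let $Z^+$ be the open subgroup of $Z$ whose elements multiply $v$ and $v^*$ by mutually inverse positive numbers.

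\begin{lemma}\label{frames}
There are $n,f_1,\dots,f_r\in G$ with the following properties:
\begin{itemize}
\item $\Ad(n)X=-X$, and $n=-1$ on $W^0$;
\item $n^{-a}f_i^{-1}f_jn^b\in N^-Z^+N^+$ for $i\neq j$ and $a,b\in\{0,1\}$;
\item the vectors $\Ad(f_i)X$ span the Lie algebra $\fg$ of $G$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider $G'=\SO(2,1)\times\SL_{2l-2}(\RR)\subseteq\SL_m(\RR)$. The first factor acts on the coordinates $x_1,x_{l+1},x_m$ and preserves $2x_1x_m+x_{l+1}^2$; the second acts on the other coordinates. Take $n\in G'$ which exchanges the $(\pm1)$-eigenspaces of $X$ in $\RR^m$. Then $nv=-v$ and $nv^*=-v^*$.

The centraliser of $X$ in $G'$ fixes $v$ and $v^*$, so the big cell of $G'$ lies in $N^-Z^+N^+$. Hence generic $f_1,\dots,f_r\in G'$ have the second property. This property is open in $G^r$. As $\fg$ is simple, for $r=\dim G$ the third property holds on a dense subset of $G^r$.
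\end{proof}

Let $\ell$ be the linear form on $W$ with $\ell(v)=1$, $\ell(v^*)=-1$ and $\ell(W^\pm)=0$. Define an affine transformation of $V$ by
\[
\tau(w,t)=(w+v+v^*,\ t+\ell(w)).
\]
For a large number $R$ put $D=\exp(X\log R)$. Conjugation by $n$ inverts both $\tau$ and $D$. Put $f_{-i}=f_in$ and
\[
\gamma_i=f_iD\tau Df_i^{-1},\qquad i=\pm1,\dots,\pm r.
\]
Then $\gamma_{-i}=\gamma_i^{-1}$. Let $\Gamma$ be the group generated by these elements.

\begin{proof}[Proof of Theorem~\ref{example}]
The group $\Gamma$ lies in the semidirect product of $G$ and the unipotent group of all maps $(w,t)\mapsto(w+w',t+\xi(w)+t')$, $\xi\in W^*$. Its projection to $G$ is Zariski dense by Lemma~\ref{frames}. So $G$ is the semisimple part of $\Gamma$.

A reduced word of length $N$ has the form
\[
\gamma=f_{i_N}D\cdot\tau A_{N-1}\tau\cdots\tau A_1\tau\cdot Df_{i_1}^{-1},
\qquad A_k=Df_{i_{k+1}}^{-1}f_{i_k}D.
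\]
We have $A_k\in N^-Z^+N^+$ and $e(A_k)=O(1/R)$. All estimates below are uniform in the word.

We first bring the $A_k$ to block diagonal form. Put $u_k^-=u^-(A_{k-1}\cdots A_1)$ and $u_k^+=u^+(A_{N-1}\cdots A_k)$. These elements are $1+O(1/R)$ by Lemma~\ref{products}(b). Write $u_k^+u_k^-=v_k^-\kappa_kv_k^+$, and put $Q_k=u_k^-(v_k^+)^{-1}=1+O(1/R)$. Then
\[
Q_kZN^+=A_{k-1}\cdots A_1ZN^+,\qquad Q_kZN^-=(A_{N-1}\cdots A_k)^{-1}ZN^-.
\]
Hence $\Lambda_k=Q_{k+1}^{-1}A_kQ_k$ lies in $ZN^+\cap ZN^-=Z$. It is obtained from $z(A_k)$ by multiplying on both sides by elements close to $1$. By~\eqref{factors}, its $Z$-component, which is $\Lambda_k$ itself, is obtained in the same way using elements of $Z$ close to $1$. So for large $R$ the element $\Lambda_k$ lies in $Z^+$, expands $W^+$ at least by a factor of $2$, and contracts $W^-$ at least by a factor of $2$. Let $\pi_k>0$ be the eigenvalue of $\Lambda_{k-1}\cdots\Lambda_1$ on $v$.

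Suppose that $\gamma$ takes a point of a fixed compact set into this set. The letter $C$ will denote constants depending only on the compact set and $R$. Let $w_k$ be the $W$-component of the point just before the $k$-th application of $\tau$. Then $w_1$, $w_N$ and $\sum_{k=1}^N\ell(w_k)$ are bounded by $C$. Write
\[
Q_k^{-1}w_k=w_k^++x_kv+y_kv^*+w_k^-,\qquad w_k^\pm\in W^\pm.
\]
There are numbers $p_k,q_k,p_k',q_k'\in[1/2,2]$ such that
\begin{gather*}
\pi_{k+1}^{-1}x_{k+1}=\pi_k^{-1}(x_k+p_k),\qquad \pi_{k+1}y_{k+1}=\pi_k(y_k+q_k),\\
\ell(w_k)=p_k'x_k-q_k'y_k+O(1/R)\bigl(\|w_k^+\|+\|w_k^-\|\bigr).
\end{gather*}
Estimating $w_k^-$ forwards and $w_k^+$ backwards, we get $\sum_k(\|w_k^+\|+\|w_k^-\|)\leq C+O(N/R)$. Summing the two recurrences gives
\[
\sum_{k=1}^N\pi_k^{-1}p_k=\pi_N^{-1}(x_N+p_N)-x_1,\qquad
\sum_{k=1}^N\pi_kq_k=\pi_N(y_N+q_N)-y_1.
\]

Suppose that $\pi_N\geq1$. Then $\sum\pi_k^{-1}\leq C$ and $\sum\pi_k/\pi_N\leq C$. Since all $p_k$ and $q_k$ are positive, the recurrences also give
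\[
x_k\leq-p_k+C\pi_k/\pi_N,\qquad y_k\geq-C\pi_k^{-1}.
\]
Therefore $\sum\ell(w_k)\leq-N/4+O(N/R^2)+C$. If $\pi_N\leq1$, we exchange the roles of $x_k$ and $y_k$ and get $\sum\ell(w_k)\geq N/4-O(N/R^2)-C$.

Fix $R$ so large that the term $O(N/R^2)$ is at most $N/8$. In both cases $N$ is bounded in terms of the compact set. Thus the free group on $r$ letters acts properly discontinuously through $\gamma_1,\dots,\gamma_r$. In particular the action is faithful, and $\Gamma$ is free.
\end{proof}

\subsection{Proof of Theorem~\ref{classical}}

\begin{proof}
A $K$-invariant scalar product, for which the weight spaces are orthogonal, identifies the odd vectors of $E^*$ with those of $E$. So a direct sum of copies of $E$, $E^*$ and $\RR$ can have odd vectors only if $E$ has them. By Theorem~\ref{main} it suffices to find when $E$ has odd vectors, and to give an action in each such case.

\textit{Case 1: $G$ is $\SL_r(\RR)$, $\SL_r(\CC)$ or $\SL_r(\HH)$}. The element $w_0$ reverses the order of the $r$ weights. So $E_0=0$ for even $r$, and $E_0$ is the middle coordinate line for odd $r$. Over $\CC$ and $\HH$ the group $M^0$ has no nonzero fixed vectors on this line. Over $\RR$ an action is given by Theorem~\ref{example}.

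\textit{Case 2: $G$ is $\SO^0(q,q)$ or $\SO_{2q}(\CC)$}. The weights are $\pm\eps_1,\dots,\pm\eps_q$. None is neutral for even $q$, and only $\pm\eps_q$ are neutral for odd $q$. In the complex case $M^0$ has no nonzero fixed vectors in these weight spaces. In the real case we apply Theorem~\ref{example}.

\textit{Case 3: $G$ is $\SO^0(q+1,q)$ or $\SO_{2q+1}(\CC)$}. Here $w_0=-1$, and $E_0=E^L$ is the zero weight line. A representative of $w_0$ acts with determinant $-1$ on each of $q$ hyperbolic planes, so it acts on $E_0$ by $(-1)^q$. There are no odd vectors for even $q$, and Theorem~\ref{smilga} gives an action for odd $q$.

\textit{Case 4: the remaining groups}. Again $w_0=-1$, so $E_0$ is the zero weight space. It is zero for $\Sp_{2r}(\RR)$, $\Sp_{2r}(\CC)$, $\SU(q,q)$, $\Sp(q,q)$, and for $\SO^*(2r)$ with $r$ even. Otherwise it is the anisotropic part of the form. The group $M^0$ acts on it through $\SO(p-q)$ with $p-q\geq2$, $\mathrm{U}(p-q)$, $\Sp(p-q)$ or $\SO^*(2)$. In none of these cases is there a nonzero fixed vector.
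\end{proof}

\end{document}
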